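\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage[hidelinks]{hyperref}

\newcommand\ba{\boldsymbol{\alpha}}
\newcommand\bn{\boldsymbol{n}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\bone{\boldsymbol{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Tilings of closed surfaces by congruent polygons: bounds on the number of tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number $f$ of tiles in a tiling of a closed surface by congruent polygons. The polygon may be non-convex and have any number of sides, and the tiling need not be edge-to-edge or symmetric. On a hyperbolic surface we prove $f\le C|\chi|$ for an absolute constant $C$. This extends the Hurwitz bound, with a larger constant, to all monohedral polygonal tilings. The possible areas of the tile form a well-ordered set. On the sphere, $f$ is at most a constant divided by the smallest angle, and is also bounded in terms of the largest number of neighbors of a tile. So Ruziewicz's problem on small congruent tiles has a negative answer for polygons, except possibly for needle-like tiles with an extremely sharp corner.

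{\it Keywords}: spherical tiling, hyperbolic surface, monohedral tiling, non-edge-to-edge tiling, Hurwitz bound.

{\it 2020 MR Subject Classification} 52C20, 05B45, 51M10, 68R15
\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent triangles and quadrilaterals are classified in \cite{ua} and \cite{lqwx,cly}. In these lists, every tiling with many tiles is an earth map tiling or a modification of one, and its tile is long and thin. The paper \cite{lqwx} closes by asking what happens without the edge-to-edge condition. Answers are known for some classes of triangles \cite{daw,clw}.

Behind these classifications lies Problem 60 of the Scottish Book \cite{sb}, due to Ruziewicz: can the sphere be cut into congruent regions of arbitrarily small diameter? Its first case concerns polygonal regions. One can ask the same of a closed hyperbolic surface. There the theorems of Hurwitz \cite{hur} and Siegel \cite{sie} give $f\le84|\chi|$ when a group of isometries permutes the tiles transitively. Euler's formula gives $f\le\frac{6|\chi|}{n-6}$ for $n$-gons with $n\ge7$, if every corner lies in at least three tiles \cite{lwwy}. Neither argument applies to a general polygon, which may have any number of corners inside the edges of the tiling and may slide along its neighbors. In this paper we obtain bounds that do not depend on the number of corners.

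Throughout, $X$ is the unit sphere or the hyperbolic plane. A {\em polygon} is a closed topological disk in $X$ bounded by finitely many regular $C^1$ arcs, with all inner angles strictly between $0$ and $2\pi$. This includes all the usual polygons, convex or not. Its {\em corners} are the boundary points where the angle is not $\pi$. A {\em tiling} of $X$ is a covering by congruent polygons with disjoint interiors. A tiling of a closed hyperbolic surface is a tiling of $X$ invariant under the deck group, and $f$ is then the number of orbits of tiles.

\begin{theorem*}
Let $C=10^{152}$, and consider a tiling of a closed surface by $f$ congruent polygons.
\begin{enumerate}
\item If the surface is hyperbolic with Euler characteristic $\chi$, then $f\le C|\chi|$. Equivalently, the tile has area at least $2\pi/C$. Moreover, the areas of all polygons that tile some closed hyperbolic surface form a well-ordered set.
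\item If the surface is the sphere, $f\ge3$, and the smallest angle of the tile is $\theta\pi$, then $f\le C/\theta$.
\item If the surface is the sphere and each tile meets at most $D$ others, then $f\le F(D)$, where $F$ depends only on $D$.
\end{enumerate}
\end{theorem*}

The first part settles the polygonal case of Ruziewicz's question for closed hyperbolic surfaces. It also implies that each such surface has only finitely many combinatorial types of tilings by congruent polygons. The first two bounds have the right order, as shown by Hurwitz surfaces and earth map tilings. We have not tried to optimize $C$, and we give no explicit formula for $F$.

We do not settle Ruziewicz's problem on the sphere completely. The last two parts show that polygonal tiles of diameter $d\to0$ would need an angle $O(1/f)$ and an area $o(d^2)$. This case is left open here.

There are two main ideas. First, after each angle $\theta$ is cancelled against an angle $2\pi-\theta$, a small tile has at most six corners left. The vertices of the tiling can then be merged into formal vertices made of these corners alone. Cancelling complementary parts of a boundary goes back to Hadwiger and Glur \cite{hg}, and straight and reflex corners are counted in \cite{dig} for an isoperimetric problem. After the merging, we have a question about lattice points. We treat it by the approximation method of Hensley \cite{hen} and Lagarias--Ziegler \cite{lz}, and by the argument behind the ascending chain condition for log canonical thresholds of monomial ideals (see \cite{dfm}).

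The second idea is that, if each tile has boundedly many neighbors, then only boundedly many different angles occur at vertices, however many corners the tile has. We prove this by an elimination process on words, in the spirit of Makanin \cite{mak}.

\subsubsection*{Outline of the paper}
Section \ref{basic} reduces an arbitrary tile to its essential angles and derives an integer relation among them. Sections \ref{hyp} and \ref{angle} deduce the first two parts of the theorem. Section \ref{neighbor} proves the third. The last section summarizes the consequences and lists what remains open.

\section{Basic Facts}
\label{basic}

From now on, angles are measured in units of $\pi$. So a straight angle is $1$, and the angles of the tiles around any boundary point add up to $2$. On the sphere we assume $f\ge3$. We put
\[
\kappa=\frac{2\chi}{f}<2 .
\]
The surface has area $2\pi|\chi|$, so the tile has area $|\kappa|\pi$.

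A {\em vertex} is a point of $X$ that lies in at least three tiles, and its {\em degree} is the number of these tiles. Three tiles have at most two common points, since otherwise the graph $K_{3,3}$ could be drawn in $X$. Near a point that lies in exactly two tiles, the two boundaries coincide. Hence the tile boundaries form a locally finite graph, whose {\em edges} are the arcs between consecutive vertices. Every tile has a vertex on its boundary, since otherwise it would cover $X$ together with one neighbor.

A {\em node} is a point that is a vertex or a corner of some tile. At a node that is not a vertex there are exactly two angles, $\theta$ and $2-\theta$. We call two such angles {\em complementary}. On a hyperbolic surface, nodes and edges are counted modulo the deck group.

The following angle sum formula is standard; compare \cite{jlwwy}.

\begin{lemma}\label{anglesum}
The angles $\theta$ at the corners of the tile satisfy $\sum(1-\theta)=2-\kappa$.
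\end{lemma}

\begin{proof}
The nodes and the arcs between them give a cell decomposition of the surface with $v$ points, $e$ arcs and $f$ faces. There are $2e$ angles at the nodes, and their sum is $2v$. So the sum of $1-\theta$ over these angles is $2e-2v=2f-2\chi$. Straight angles contribute $0$, and each corner of the tile appears $f$ times.
\end{proof}

List the angles at the corners of the tile, and delete complementary pairs until no such pair is left. The remaining angles $\alpha_1,\dots,\alpha_m$, with repetitions, are the {\em essential angles}. None of them is $1$, and no two are complementary. A complementary pair contributes $0$ in Lemma \ref{anglesum}. Therefore $m\ge1$ and
\begin{equation}\label{esum}
\alpha_1+\dots+\alpha_m=m-2+\kappa .
\end{equation}

Write $\ba=(\alpha_1,\dots,\alpha_m)$ and $\bone=(1,\dots,1)$, and let $\mathbb N$ include $0$. As in \cite{rao,lqwx}, a combination of angles is represented by a vector. A {\em formal vertex} is a vector $\bn\in\mathbb N^m$ with $\ba\cdot\bn=2$. It need not occur at any point of the tiling.

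\begin{lemma}[Cancellation Lemma]\label{cancel}
We have $m\le6-3\kappa$. Moreover, there are $r\le m$ formal vertices $\bn_j$ and real numbers $\lambda_j>0$ such that
\begin{equation}\label{balance}
\sum_{j=1}^r\lambda_j\bn_j=\bone,\qquad \sum_{j=1}^r\lambda_j=\frac{m-2+\kappa}{2}.
\end{equation}
\end{lemma}

\begin{proof}
For each node, take two copies of the list of all angles at that node, including straight angles. Each list has positive entries and sum $2$. Together the lists contain $2f$ copies of each corner of the tile and an even number of straight angles. Set aside the $2f$ copies of each $\alpha_i$. All other entries can be grouped into complementary pairs, where a straight angle is paired with a straight angle.

We remove these pairs one at a time. If the two entries of a pair lie in the same list, then that list has no other entry, and we discard it. If they lie in different lists, then we delete both entries and join the two lists. The joined list has sum $4-2=2$.

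At the end, every list is a formal vertex, and these formal vertices add up to $2f\bone$. By \eqref{esum}, their number is $f(m-2+\kappa)$. Each has at least three entries, because every $\alpha_i$ is less than $2$, none is $1$, and no two are complementary. Hence $3f(m-2+\kappa)\le2fm$, which is $m\le6-3\kappa$.

By Carath\'eodory's theorem for cones, $\bone$ is a positive combination of at most $m$ of these formal vertices. This is the first equality in \eqref{balance}. The second follows by taking the inner product with $\ba$.
\end{proof}

The next lemma replaces the real coefficients in \eqref{balance} by integers.

\begin{lemma}[Rounding Lemma]\label{round}
If $f\ge10^{151}|\chi|$, then there are an integer $q$ with $0<q<2\cdot10^{150}$ and a vector $\bu\in\mathbb N^m$ such that $q\kappa=\ba\cdot\bu$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\kappa/2$ and $h=(m-2)/2$. Then $|\varepsilon|\le10^{-151}$. By Lemma \ref{cancel}, we have $r\le m\le6$, $h\le2$ and $\sum\lambda_j=h+\varepsilon$. Order the coefficients so that $\lambda_1\ge\dots\ge\lambda_r$, and put
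\[
N_j=\lceil 5/\lambda_j\rceil,\qquad Q_0=2,\qquad Q_i=2N_1\cdots N_i .
\]
Let $t\in\{0,\dots,r\}$ be the least index with
\begin{equation}\label{tail}
\sum_{j>t}\lambda_j\le\frac1{4Q_t}.
\end{equation}
For $i<t$, the failure of this inequality gives $\lambda_{i+1}>\frac1{24Q_i}$. Hence $N_{i+1}\le120Q_i$ and $120Q_{i+1}\le(120Q_i)^2$. It follows that
\[
Q_t\le240^{64}/120<2\cdot10^{150}.
\]

Divide $(\mathbb R/\mathbb Z)^t$ into $N_1\cdots N_t$ half-open boxes with sides $1/N_j$. Two of the points $2i(\lambda_1,\dots,\lambda_t)$, $0\le i\le N_1\cdots N_t$, lie in the same box. Their difference gives an even integer $q$ with $2\le q\le Q_t$ and integers $p_j$ with
\[
|q\lambda_j-p_j|<1/N_j\le\lambda_j/5\qquad(j\le t).
\]
If $t=0$, we take $q=2$. Put $p_j=0$ for $j>t$. By \eqref{tail},
\[
\Big|\sum_j p_j-qh\Big|\le\frac15\sum_{j\le t}\lambda_j+q\sum_{j>t}\lambda_j+q|\varepsilon|
\le\frac{2+|\varepsilon|}5+\frac14+\frac15<1 .
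\]
Since $q$ is even, $qh$ is an integer. Therefore $\sum p_j=qh$.

Now consider the integer vector
\[
\bu=q\bone-\sum_jp_j\bn_j=\sum_j(q\lambda_j-p_j)\bn_j .
\]
Every coefficient $q\lambda_j-p_j$ is at least $-\lambda_j/5$. By \eqref{balance}, every coordinate of $\bu$ is at least $-\frac15$, and so $\bu\in\mathbb N^m$. Finally, $\ba\cdot\bu=2q(h+\varepsilon)-2qh=q\kappa$.
\end{proof}

\section{Tilings of hyperbolic surfaces}
\label{hyp}

\begin{proposition}\label{hurwitz}
A tiling of a closed hyperbolic surface by $f$ congruent polygons satisfies $f<10^{151}|\chi|$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{round} gives $q\kappa=\ba\cdot\bu\ge0$ with $q>0$. This contradicts $\kappa<0$.
\end{proof}

\begin{proposition}\label{wellorder}
There is no infinite strictly decreasing sequence of areas of polygons that tile closed hyperbolic surfaces.
\end{proposition}

\begin{proof}
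Suppose there is such a sequence. Then $\kappa$ is negative and strictly increasing along it. By Lemma \ref{cancel}, $m$ and $r$ are bounded, and after passing to a subsequence we may assume they are constant.

Each tiling now gives a point $(\bn_1,\dots,\bn_r)\in\mathbb N^{mr}$. By Dickson's lemma, any infinite sequence in $\mathbb N^{mr}$ has a term that is coordinatewise at most some later term. Denote the data of the earlier tiling by $\kappa,\ba,\bn_j$, and those of the later one by $\kappa',\lambda_j',\bn_j'$. Then $\ba\cdot\bn_j'\ge\ba\cdot\bn_j=2$ for every $j$. By \eqref{esum} and \eqref{balance},
\[
m-2+\kappa=\ba\cdot\bone=\sum_j\lambda_j'\,(\ba\cdot\bn_j')\ge2\sum_j\lambda_j'=m-2+\kappa'.
\]
This contradicts $\kappa<\kappa'$.
\end{proof}

These two propositions prove the first part of the theorem.

\begin{remark}\label{finite}
Since all vertices have degree $\ge3$, Euler's formula bounds the number of edges by $3(f-\chi)$. So for each $\chi<0$, the vertices, edges and tiles form one of finitely many cell decompositions, up to homeomorphism.
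\end{remark}

\begin{remark}\label{aperiodic}
The hyperbolic plane itself has tilings by polygons of arbitrarily small area. In the upper half plane, take the geodesic pentagon with corners $i$, $t+i$, $2t+i$, $2t+2i$, $2i$ for small $t>0$. Its images under $z\mapsto2^k(z+2jt)$, $j,k\in\mathbb Z$, form a version of B\"or\"oczky's binary tiling (see \cite{mm}), and its area tends to $0$ with $t$.

Suppose a tiling of the hyperbolic plane has a cocompact symmetry group. This group is discrete, and by Selberg's lemma it has a torsion-free subgroup of finite index. So the tiling descends to a closed surface. By Proposition \ref{hurwitz}, every polygon of area less than $2\pi/C$ that tiles the hyperbolic plane is therefore weakly aperiodic: none of its tilings has a cocompact symmetry group. Particular weakly aperiodic polygons are constructed in \cite{mm,maiti}.
\end{remark}

\section{Tilings of the sphere and the smallest angle}
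\label{angle}

On the sphere, $\kappa=\frac4f$ is positive. So the Rounding Lemma produces a small angle instead of a contradiction.

\begin{proposition}\label{smallangle}
In a tiling of the sphere by $f$ congruent polygons, the tile has at most five essential angles. If $f\ge2\cdot10^{151}$, then one of them is less than $10^{151}/f$.
\end{proposition}

\begin{proof}
Lemma \ref{cancel} gives $m\le6-\frac{12}f<6$. If $f\ge2\cdot10^{151}$, then Lemma \ref{round} gives $\ba\cdot\bu=4q/f>0$. Some coordinate $u_i$ is then at least $1$, and $\alpha_i\le4q/f<10^{151}/f$.
\end{proof}

Any vertex has an angle $\le\frac23$, so the smallest angle $\theta$ is at most $\frac23$. Hence $f\theta\le C$ also holds when $f<2\cdot10^{151}$. This proves the second part of the theorem.

\begin{remark}
The $2$-layer earth map tilings in \cite{lqwx} have an angle $\frac4f$ at the poles. The relation $\ba\cdot\bu=\frac{4q}f$, with $q$ bounded, is the form that this equality takes for an arbitrary tile.
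\end{remark}

\section{Tilings of the sphere with boundedly many neighbors}
\label{neighbor}

Read the angles along the boundary of the tile as a word. Along an edge, the words of the two adjacent tiles are complementary. At both ends of the edge they fail to be complementary, because a third tile intervenes. We show that this property limits the number of angles that occur at vertices.

A {\em word} is a function on an interval of integers, and its values are {\em letters}. A {\em progression} of a word $U$ is a set of positions $\{x_0,x_0+p,\dots,x_0+kp\}$, $k\ge0$, such that $U$ has period $p$ on $[x_0,x_0+kp]$. All points of a progression carry the same letter, and any single position is a progression. We use the theorem of Fine and Wilf \cite{fw}: a word with at least $p+p'$ letters and with periods $p$ and $p'$ also has period $\gcd(p,p')$.

\begin{lemma}\label{mismatch}
Let $U,V$ be words, let $\ell>0$, and let $B,B'$ be real intervals of length $\ell/10$. Let $S$ be the set of positions $x\in B$ for which some position $x'\in B'$ satisfies
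\[
U(x-i)=V(x'-i)\ \text{ for all integers }0<i<\ell,\qquad U(x)\ne V(x').
\]
Then $S$ is contained in the union of three progressions of $U$.
\end{lemma}

\begin{proof}
Put $\delta=\ell/10$ and $B=[\beta,\beta+\delta]$. For a pair $(x,x')$ as above, call $t=x'-x$ its shift. Any two shifts differ by at most $2\delta$. The shift determines $x$, since $x$ is the first position $y\ge\beta$ with $U(y)\ne V(y+t)$. So we may assume there are at least two shifts, and then $\delta\ge\frac12$.

Let $H$ be the set of integers in $[\beta-8\delta,\beta)$. It has at least $8\delta-1\ge4\delta$ elements. For every shift $t$, the word $U|_H$ occurs in $V$ on $H+t$. Hence the difference of two distinct shifts is a period of $U|_H$. Let $p$ be the least period of $U|_H$. By Fine--Wilf, all shifts are congruent modulo $p$.

Let $Z$ be the $p$-periodic extension of $U|_H$, and fix a shift $t_0$. Then $V$ agrees with $Z(\,\cdot-t_0)$ on all the intervals $H+t$, and these intervals overlap each other. Let $e$ be the first position to the right of $H$ where $U$ differs from $Z$. Let $e'$ be the first position to the right of $H+t_0$ where $V$ differs from $Z(\,\cdot-t_0)$. We allow $e,e'=\infty$.

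For a pair with shift $t$, the words $U(y)$ and $V(y+t)$ follow $Z(y)$ until $y=e$ and $y=e'-t$ respectively. These are not both infinite, since the words differ at $x$. There are three cases.
\begin{itemize}
\item If $e<e'-t$, then $x=e$.
\item If $e=e'-t$, then $t$ is determined, and so is $x$.
\item If $e>e'-t$, then $x=e'-t\equiv e'-t_0\pmod p$ and $\beta\le x<e$. All such $x$ lie in one progression of $U$.\qedhere
\end{itemize}
\end{proof}

Now take four words defined on $\mathbb Z$, with a common period $L$. A {\em cutting} is a non-empty $L$-periodic set of positions in one of them, and its elements are {\em cuts}. A family of cuttings is {\em matched} if it has the following property. For any two consecutive cuts $x<y$ of a cutting of a word $w$, there are cuts $x'<y'$ of a cutting of a word $w'$ such that $y'-x'=y-x$ and
\[
w(x+i)=w'(x'+i)\ \text{ for }0<i<y-x,\qquad w(x)\ne w'(x'),\qquad w(y)\ne w'(y').
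\]

\begin{lemma}[Word Lemma]\label{word}
For every $D$ there is a number $K(D)$ such that, in any matched family of cuttings with at most $D$ cuts per period each, at most $K(D)$ different letters occur at cuts.
\end{lemma}

\begin{proof}
The {\em frame} of an open interval $(a,b)$ with integer ends is the word on $[2a-b,2b-a]$, taken up to translation. We run a process in which every cutting has a set of {\em marks} and a set of open intervals called {\em cells}. The following conditions hold at all times.
\begin{itemize}
\item Every cut of a cutting is one of its marks or lies in one of its cells.
\item The cells of all the cuttings are grouped into finitely many {\em classes}, and the cells in one class have the same frame.
\item Each class has a {\em capacity} $c$. Each of its cells contains at least one and at most $c$ cuts of the cutting to which it belongs.
\end{itemize}
At the start, the marks are the multiples of $L$, and the cells are the intervals between them that contain cuts. There are at most four classes, each of capacity $D$.

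\medskip
\noindent{\bf One step.}
Choose a class whose cells have the greatest length $s$. Identify its cells with one interval $I$ in their common frame $U$. Below we find progressions $\Pi_1,\dots,\Pi_g\subset I$ of $U$ such that every cell of the class has a cut on one of them.

For each cell, choose such a progression $\Pi$ and add its points to the marks of the cutting. Replace the cell by those intervals into which $\Pi$ divides it that still contain a cut. Apart from the first two and the last two, these intervals have their frames inside the span of $\Pi$, so their frames are equal by periodicity. The frames of the remaining intervals are determined by $U$ and $\Pi$. Hence each $\Pi$ gives at most five new classes. A cut has become a mark, so we may give the new classes capacity $c-1$. If $c=1$, no new cell remains.

New cells are shorter than the cell they come from. So the length $s$ never increases from one step to the next.

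\medskip
\noindent{\bf The words near cuts.}
Let $n$ be the number of progressions used in earlier steps, and put $\ell=s/(D+1)$. The {\em window} of a cut $x'$ is the word on $[x'-\ell,x'+\ell]$. We claim that there are $3n+4$ words, each on an interval of length at most $8s$, such that the window of every cut occurs in one of them.

Suppose $x'$ is an initial mark, or lies in an initial cell that has not been divided. In the second case $s=L$. In both cases the window occurs in the restriction of one of the four given words to $[-2s,2s]$.

Otherwise $x'$ lies in a former cell $J$ that was divided by some progression $\Pi$, and $x'$ is within distance $s$ of a point $z\in\Pi$. Indeed, either $x'$ became a mark in such a division, or it lies in a present cell of length at most $s$ with an end on $\Pi$. Since $J$ has length at least $s$, the window of $x'$ lies in the frame of $J$, within distance $2s$ of $z$.

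If $z$ is within distance $2s$ of the first or last point of $\Pi$, then the window lies in the part of the frame within distance $4s$ of that point. If not, then $[z-2s,z+2s]$ lies in the span of $\Pi$, and the word on this interval is the same for all such $z$. So three words suffice for each $\Pi$, which proves the claim.

\medskip
\noindent{\bf Finding the progressions.}
A cell of the chosen class is divided by its cuts into at most $D+1$ parts. So it contains a cut $x$ whose distance to the previous or the next cut is at least $\ell$. Suppose it is the previous cut. Since the family is matched, there is a cut $x'$ such that the letters at $x-i$ and $x'-i$ agree for $0<i<\ell$, while the letters at $x$ and $x'$ differ. The window of $x'$ occurs in one of the $3n+4$ words, say $V$.

Cover $I$ by $10(D+1)$ intervals $B$ of length $\ell/10$, and cover the domain of each $V$ by $80(D+1)$ such intervals $B'$. Then $x$ belongs to one of the sets $S$ in Lemma \ref{mismatch}. The case of the next cut is the mirror image. After intersecting the resulting progressions with $I$, we get
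\begin{equation}\label{growth}
g\le2\cdot3\cdot800(D+1)^2(3n+4).
\end{equation}

\medskip
\noindent{\bf The number of steps.}
After each step, record the numbers of classes of capacity $D,D-1,\dots,1$, in this order. This vector in $\mathbb N^D$ decreases lexicographically at every step. By \eqref{growth}, its entries after $i$ steps are bounded in terms of $i$ and $D$. The decreasing sequences obeying these bounds form a finitely branching tree with no infinite branch. By K\"onig's lemma, this tree is finite.

So the number of steps is bounded in terms of $D$, and by \eqref{growth} so is the total number $n$ of progressions used. When the process stops, no cell is left and every cut is a mark. The initial marks carry at most four letters, and each progression carries one. Hence at most $n+4$ letters occur at cuts.
\end{proof}

\begin{proposition}\label{degree}
Suppose the sphere is tiled by $f$ congruent polygons, each tile has at most $D$ vertices on its boundary, and each vertex has degree at most $\Delta$. Then $f\le4\,K!\,\Delta^{K}$, where $K=K(D)$.
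\end{proposition}

\begin{proof}
Fix an isometry from one polygon $P$ onto each tile. On $\partial P$, single out the corners and all points that are sent to a vertex by one of these isometries. These finitely many points divide $\partial P$ into arcs.

Along every edge of the tiling, the two adjacent tiles give the edge the same length. They also have their corners inside the edge at the same distances from its ends. These conditions are homogeneous linear equations with integer coefficients in the lengths of the arcs. They have a positive solution, and hence a positive integer solution.

Use such a solution to parametrize $\partial P$ by $\mathbb R/L\mathbb Z$, with the chosen points at integers. Let $\theta(x)$ be the angle of $P$ at $x\in\mathbb Z$, and consider the four words
\[
\theta(x),\qquad\theta(-x),\qquad2-\theta(x),\qquad2-\theta(-x).
\]
The vertices on the boundary of a tile give a cutting of each of these words. Inside an edge, the angles of the two adjacent tiles add up to $2$. At each end they add up to less than $2$, since a third tile has a positive angle there. So this family of cuttings is matched. By Lemma \ref{word}, at most $K$ different angles occur at vertices.

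Let $\theta_1,\dots,\theta_k\in(0,1)$, $k\le K$, be the numbers such that $\theta_i$ or $2-\theta_i$ occurs at a vertex. For a vertex $v$, let $\nu_i(v)$ be the number of angles $\theta_i$ at $v$ minus the number of angles $2-\theta_i$ at $v$. Then $|\nu_i(v)|\le\Delta$ and
\begin{equation}\label{vertexeq}
\sum_i\nu_i(v)(1-\theta_i)=\deg v-2 .
\end{equation}
Let $c_i$ be the corresponding difference for the corners of $P$. Corners that are not at vertices occur in complementary pairs, so $\sum_v\boldsymbol\nu(v)=f\boldsymbol c$. For the same reason, any other angle occurs in $P$ as often as its complement. Lemma \ref{anglesum} therefore gives
\begin{equation}\label{ceq}
\sum_ic_i(1-\theta_i)=2-\frac4f .
\end{equation}

Choose a basis $\boldsymbol\nu(v_1),\dots,\boldsymbol\nu(v_\rho)$ of the span of all $\boldsymbol\nu(v)$, and a non-zero $\rho\times\rho$ minor $M$ of this basis. Then $|M|\le K!\,\Delta^K$. The integer vector $\boldsymbol c$ lies in the span. By Cramer's rule, $M\boldsymbol c$ is an integer combination of the $\boldsymbol\nu(v_j)$. By \eqref{vertexeq} and \eqref{ceq}, $M(2-\frac4f)$ is an integer. Hence $f$ divides $4M$.
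\end{proof}

Suppose each tile meets at most $D$ others. Then every vertex has degree at most $D+1$. Since three tiles have at most two common points, each tile has at most $D^2$ vertices. So Proposition \ref{degree} proves the third part of the theorem, with
\[
F(D)=4\,K(D^2)!\,(D+1)^{K(D^2)}.
\]

\section{Conclusion}
\label{conclusion}

A spherical tile of diameter $d$ lies in a cap of radius $d$. So its area $4\pi/f$ is at most $\pi d^2$, and $d\ge2/\sqrt f$. All tiles that meet it lie in a cap of radius $2d$. So if its area is at least $\sigma d^2$, then it meets at most $4\pi/\sigma$ others. We can now summarize the results, all of which hold for polygons with any number of sides.
\begin{enumerate}
\item A closed hyperbolic surface has no small tiles, and only finitely many combinatorial types of tilings. There is a least area of a polygon that tiles some closed hyperbolic surface. It lies between $2\pi/C$ and the area $\pi/42$ of the $(2,3,7)$-triangle.
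\item A spherical tile whose angles are all at least $\theta\pi$ has diameter at least $2\sqrt{\theta/C}$.
\item For every $\sigma>0$, spherical tiles of area at least $\sigma d^2$ occur only for finitely many $f$. Their diameters are bounded below in terms of $\sigma$.
\item For every $D$, there are finitely many combinatorial types of tilings of the sphere in which each tile meets at most $D$ others. In particular, only finitely many combinatorial types of fullerene can be realized by congruent polygons, whatever the shape of their edges.
\end{enumerate}

Three problems remain open here. The first is Ruziewicz's problem for needle-like spherical polygons with an angle $O(1/f)$. The second is whether $C$ can be replaced by $84$ on hyperbolic surfaces, that is, whether the $(2,3,7)$-triangle is the smallest tile. The third is to treat boundaries that are not piecewise smooth. Such a tile may have infinitely many corners, and the count in the Cancellation Lemma no longer applies.

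\end{document}
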